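\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathcal S}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title{Sch\"affer's matrix inequality: a vanishing remainder and the real case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
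\maketitle

\begin{abstract}
Let $\Sn_n$ be the best constant in the inequality
$|\det T|\,\|T^{-1}\|\le \Sn_n\|T\|^{n-1}$ for operators on complex normed
spaces of dimension $n$. Sch\"affer proved that $\Sn_n\le\sqrt{en}$, and
Houache, Szehr and Zarouf recently showed that the ratio of the two sides
tends to $1$. We prove that their difference tends to $0$:
\[
 \Sn_n=\sqrt{en}+O(n^{-c})
\]
for an absolute constant $c>0$. We also show that the best constant for real
normed spaces is $(1+o(1))\sqrt{en}$.

Both proofs construct linear recurrent sequences with bounded terms. In the
complex case, the loss caused by the beginning of the sequence is spread over
a long chain of chirps, where it becomes small. In the real case we combine
the flat Littlewood polynomials recently obtained by OpenAI with Blaschke
approximation and partial colouring.
\end{abstract}

\section{Introduction}\label{sec:intro}

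How large can the inverse of an operator be when its norm and determinant are
known? For $\mathbb K=\R$ or $\C$, let $\Sn_n^{\mathbb K}$ be the least
constant such that
\[
 |\det T|\,\|T^{-1}\|\le \Sn_n^{\mathbb K}\,\|T\|^{n-1}
\]
for all norms on $\mathbb K^n$ and all invertible $T\in M_n(\mathbb K)$, and
write $\Sn_n=\Sn_n^{\C}$. For the Euclidean norm the constant is $1$, so
these numbers measure the effect of non-Euclidean geometry on inversion.

J.~J.~Sch\"affer~\cite{Sch} obtained the upper bound $\sqrt{en}$ in 1970 and
expected the constants to be bounded. E.~Gluskin, M.~Meyer and
A.~Pajor~\cite{GMP} showed that they are not. Their paper also contains an
improvement by J.~Bourgain based on power sums, from which
H.~Queff\'elec~\cite{Que} deduced that $\Sn_n$ has order $\sqrt n$. O.~Szehr
and R.~Zarouf~\cite{SZ} gave explicit examples of this order, using duality
and the Taylor coefficients of Blaschke products. By optimizing that method,
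S.~Houache, O.~Szehr and R.~Zarouf~\cite{HSZ} proved
\[
 \Sn_n=\sqrt{en}+o(\sqrt n),
\]
which is, to our knowledge, the best previous result. We replace the remainder
by a negative power of $n$.

\begin{theorem}\label{thm:complex}
There are absolute constants $c,C>0$ such that, for all $n\ge2$,
\[
 \sqrt{en}-Cn^{-c}\le \Sn_n\le\Bigl(\frac{n^n}{(n-1)^{n-1}}\Bigr)^{1/2}<\sqrt{en}.
\]
In particular, $\sqrt{en}-\Sn_n\to0$.
\end{theorem}

The new assertion is the lower bound. The upper bound comes from the standard
dilation argument and equals $\sqrt{en}-\frac{\sqrt e}{4\sqrt n}+O(n^{-3/2})$,
so $c$ cannot exceed $1/2$. Our exponent is small, and we have not been able
to decide whether $c=1/2$ is admissible, that is, whether $\Sn_n^2=en+O(1)$.

Complex examples do not settle the real problem, since restriction of scalars
doubles the dimension and squares the modulus of the determinant. The
asymptotic constant is nevertheless the same.

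\begin{theorem}\label{thm:real}
One has $\displaystyle\lim_{n\to\infty}\Sn_n^{\R}/\sqrt n=\sqrt e$.
\end{theorem}

The proof of Theorem~\ref{thm:real} uses the main theorem of the recent
preprint~\cite{OAI1}, stated as Theorem~\ref{thm:flat} below, and gives no
rate. Theorem~\ref{thm:complex} is independent of that preprint.

As in \cite{SZ,HSZ}, we look for a function on the circle with bounded Fourier
coefficients and large geometric mean. Our starting point is a chirp following
the logarithmic law discovered in~\cite{HSZ}. To bound its coefficients we
switch it on gradually, which leaves an initial range of indices underused and
costs much more than $o(1)$. We fill that range with a rapidly oscillating
sequence. The filling interferes with the chirp, and by itself recovers
nothing. However, a phase modulation of later coefficients can cancel this
interference at the price of creating an echo further on. Using $M$ successive
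echoes with linearly decreasing weights divides the loss by $M$. The resulting
errors of second order can be corrected because a sum of two fractions
$\pm1/j$ with odd $j$ is never $-1$.

Several ingredients have precedents. Completing a chirp by a noise-like
correction goes back to T.~K\"orner~\cite{Kor} and J.-P.~Kahane~\cite{Kah};
see also~\cite{BB}. Increasing the curvature of the phase near an endpoint is
used in~\cite{OAI2}. Predistortion of chirps and paired echoes are familiar in
radar design~\cite{CP}.

\subsubsection*{Outline of the paper.}
Section~\ref{sec:duality} passes from functions on the circle to matrices and
norms. Section~\ref{sec:complex} proves Theorem~\ref{thm:complex}: we describe
the unperturbed chirp in Subsection~\ref{sec:base}, fill its initial range in
Subsection~\ref{sec:fill}, build the echoes in Subsection~\ref{sec:echo}, and
conclude in Subsection~\ref{sec:finish}. Section~\ref{sec:real} proves
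Theorem~\ref{thm:real}. The stationary-phase estimates for the unperturbed
chirp are in Appendix~\ref{sec:appendix}.

\section{Duality and recurrences for a prescribed spectrum}\label{sec:duality}

Integrals over $\T$ are normalized, $\widehat F(k)$ denotes a Fourier
coefficient, and $\M(F)=\exp\int_\T\log|F|$. By homogeneity and continuity,
$\Sn_n^{\mathbb K}$ is the supremum of $\|\adj T\|$ over all contractions $T$
on $n$-dimensional spaces, where $\adj T$ is the adjugate. Taking $T\oplus1$
shows that $\Sn_n^{\mathbb K}$ is nondecreasing in $n$.

We first recall the upper bound, over either field. Let $\|T\|\le1$, let
$x,x^*$ have norm one, and write
\[
 G(z)=\sum_{k\ge0}x^*(T^kx)z^k=\frac{P(z)}{\det(1-zT)}.
\]
Here $\deg P\le n-1$, and the coefficient of $z^{n-1}$ is
$\pm x^*((\adj T)x)$. The denominator has no zeros in $\D$, so for $0<r<1$,
\[
 r^{n-1}|x^*((\adj T)x)|\le\M(P(r\,\cdot))=\M(G(r\,\cdot))\le(1-r^2)^{-1/2}.
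\]
The choice $r^2=1-1/n$ gives the upper bounds in both theorems.

The next proposition is a variant of the duality estimate of \cite{SZ} and
\cite[Proposition~2.1]{HSZ}. It allows additional eigenvalues near the circle,
which we shall need over $\R$. Let $S$ be the backward shift on sequences,
$(Sx)_k=x_{k+1}$ for $k\ge0$.

\begin{proposition}\label{prop:duality}
Let $B$ be a Blaschke product of degree $n$ and let $q\in H^2$. Let $\Pi$ be a
monic polynomial of degree $m\ge0$ with all its zeros on $\T$, and let
$\Pi(S)b=0$. Let $0<\rho\le1$, with $\rho<1$ if $m>0$. Then
\[
 \rho^{n+m}|q(0)|\le \Sn_{n+m+1}\,\sup_{k\ge0}\rho^k
 \bigl|\widehat{B\overline q}(k)-b_k\bigr|.
\]
If $B,q,\Pi$ have real coefficients and $b$ is real, the same holds with
$\Sn^\R_{n+m+1}$.
\end{proposition}

\begin{proof}
We may assume $B=\prod_j(z-\lambda_j)/(1-\overline{\lambda_j}z)$. Put
$\Delta(z)=\prod_j(z-\overline{\lambda_j})$ and
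$a_k=\widehat{B\overline q}(k)$. Then
\[
 \overline{(\Delta(S)a)_k}=\int_\T z^kq(z)\prod_j(1-\overline{\lambda_j}z),
\]
which is $q(0)$ for $k=0$ and vanishes for $k\ge1$. Set
$p(z)=\rho^{n+m}(\Delta\Pi)(z/\rho)$ and $x_k=\rho^k(a_k-b_k)$. It follows that
\[
 p(S)x=\bigl(\rho^{n+m}\Pi(0)\overline{q(0)},0,0,\ldots\bigr).
\]
Thus $x$ belongs to $E=\ker(Sp(S))$. This space has dimension $n+m+1$ and
consists of bounded sequences, because the zeros of $p$ lie in $\D$. With the
supremum norm on $E$, the operator $T=S|_E$ is a contraction. Its
characteristic polynomial is $zp(z)$, so $\adj T=\pm p(T)$. Since
$|\Pi(0)|=1$, the inequality follows. For real data, take real sequences in $E$.
\end{proof}

We can avoid prescribing the zeros of $B$ by imposing a linear condition on a
reciprocal.

\begin{corollary}\label{cor:reciprocal}
Let $F$ be smooth and nonvanishing on $\T$, with winding number $n\ge0$, and
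suppose that
$\varepsilon=\|F\|_\infty\sum_{k<0}|\widehat{1/\overline F}(k)|\le1/2$. Then
\[
 \Sn_{n+1}\ge\frac{\M(F)}
 {(1+\varepsilon)\bigl(\sup_{k\ge0}|\widehat F(k)|+2\varepsilon\|F\|_\infty\bigr)}.
\]
\end{corollary}

\begin{proof}
Let $H$ be the analytic part of $1/\overline F$. Then
$|H\overline F-1|\le\varepsilon$ on $\T$, so $H$ has exactly $n$ zeros in $\D$.
Write $H=B/q$, with $\deg B=n$ and $q$ invertible in the disc algebra. We have
$B\overline q=1/\overline H$ on $\T$. Hence
$|B\overline q-F|\le2\varepsilon|F|$ and
$|q(0)|=\M(q)\ge\M(F)/(1+\varepsilon)$. Apply
Proposition~\ref{prop:duality} with $m=0$ and $\rho=1$.
\end{proof}

\section{Construction of the complex lower bound}\label{sec:complex}

Let $A$ be a large absolute constant. For large $n$, define $W,K,\Lambda>0$ by
\[
 W=n^{1/20},\qquad K=W^{1/A},\qquad \Lambda^2+K^4\Lambda=2\pi n,
\]
so that $\Lambda\asymp W^{10}$. In this section and in the appendix, $C$ denotes
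absolute constants \emph{independent of $A$}. Only finitely many of them occur,
and $A$ is chosen so that $K^C\le W^{1/100}$ for each. Constants in $O(\cdot)$
may depend on $A$ and on the order of a derivative.

A quantity is \emph{negligible} if it is $O(K^{-N})$ for every $N$; it then
remains so after multiplication by any fixed power of $n$. For functions on
$\R$, we write $v\equiv w$ if every Schwartz seminorm of $v-w$ is negligible.
The norm $\|\cdot\|$ is that of $L^2(\R)$.

\subsection{The unperturbed chirp}\label{sec:base}

Put
\[
 \F f(x)=\frac1{\sqrt{2\pi}}\int f(\omega)e^{-ix\omega}\,d\omega,\qquad
 g(\omega)=e^{i\omega^2/2},\qquad \gamma(x)=e^{i\pi/4-ix^2/2}.
\]
Given $X\in\R$, we associate with a function $f$ on $[0,\Lambda]$, extended by
zero to $\R$, the function
\begin{equation}\label{eq:scaling}
 F(e^{2\pi i\omega/\Lambda})=\frac{\Lambda}{\sqrt{2\pi}}\,e^{iX\omega}f(\omega).
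\end{equation}
Then
\begin{equation}\label{eq:dictionary}
 \widehat F(k)=\F f\Bigl(\frac{2\pi k}\Lambda-X\Bigr),\qquad
 \log\frac{\M(F)^2}{en}\ge
 \frac1\Lambda\Bigl(2\int_0^\Lambda\log|f|-\Lambda-K^4\Bigr).
\end{equation}
Our aim is therefore to have $|\F f|$ essentially at most $1$ on $[-X,\infty)$,
with $2\int\log|f|$ close to $\Lambda+K^4$.

\begin{proposition}\label{prop:base}
There are $X=K^4+O(K^{-1/2})$, $Y\in[2K,3K]$ and a smooth function $f_0$ on
$[0,\Lambda]$ with the following properties.
\begin{enumerate}
\item[(i)] The associated function $F_0$ is smooth and nonvanishing on $\T$,
has winding number $n$, and satisfies $|F_0|\le\Lambda^2$. The sum
$\sum_{k<0}|\widehat{1/\overline{F_0}}(k)|$ is negligible.
\item[(ii)] $2\int_0^\Lambda\log|f_0|=\Lambda+O(K^{-1/4})$.
\item[(iii)] On $[W^{1/2},W^2]$, the function $\theta=f_0/g$ satisfies
$(\theta-1)^{(j)}=O(\omega^{-5/4})$ for every $j\ge0$.
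\item[(iv)] One has $|\F f_0|\le1+O(\Lambda^{-3})$ on $\R$, and
$|\F f_0(x)|\le1-W^{-1/7}$ for $x\le W^{1/10}$. Moreover,
\[
 \F f_0(x)=\gamma(x)\bigl(1-x^{-5/4}+O(x^{-3/2})\bigr),
 \qquad W^{1/10}\le x\le W^{11/10}.
\]
\item[(v)] There is a smooth function $u$ with $u^{(j)}=O(K^{j+1})$ for all
$j\ge0$ such that, on $[-X,Y]$,
\[
 u=\F f_0+O(\Lambda^{-3}),\qquad |u|\le1-K^{-2},\qquad
 \int_{-X}^Y|u|^2\le Y+O(\Lambda^{-2}).
\]
\end{enumerate}
\end{proposition}

The proof is deferred to Appendix~\ref{sec:appendix}. By (ii), $f_0$ misses our
target by about $K^4$. By (v), at least this much mass is missing from $\F f_0$
on $[-X,Y]$. We shall recover it.

\subsection{Packets and the filling of the initial range}\label{sec:fill}

Let $U^t$ be the Fourier multiplier with symbol $e^{-it\xi^2/2}$, and $U=U^1$.
For $t\ne0$ it is convolution with $(2\pi it)^{-1/2}e^{ix^2/(2t)}$. These
operators are unitary, preserve integrals, and satisfy
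\begin{equation}\label{eq:U}
 \F(gv)=\gamma\,Uv,\qquad \overline{U^tv}=U^{-t}\overline v.
\end{equation}
They preserve the relation $\equiv$ when $|t|\le K^C$.

A \emph{positive packet} of order $p\ge1$ and slope $c$ is a function
$b(y)e^{icy^2/2}$, where $c$ is a rational number with numerator and
denominator at most $K^C$ in modulus, and $b$ is smooth with
\[
 \operatorname{supp}b\subset[K^{-C}W,K^CW],\qquad
 b^{(j)}=O(K^{C(j+1)}W^{-p/2})\quad(j\ge0).
\]
A \emph{negative packet} is the reflection of a positive one in the origin. A
sum of packets will always have at most $K^C$ terms. Multiplication of positive
packets adds their orders and their slopes, and conjugation changes the sign of
the slope.

\begin{lemma}\label{lem:packets}
Let $v$ be a positive packet of order $p$ and slope $c$.
\begin{enumerate}
\item[(a)] Let $t$ be an integer with $|t|\le K^C$ and $1+tc\ne0$. Then
$U^tv\equiv w$ for a packet $w$ of order $p$ and slope $c/(1+tc)$, which is
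positive or negative according to the sign of $1+tc$.
\item[(b)] If $c=-1$, then $Uv=O(K^CW^{1-p/2})$, and $Uv(x)$ is negligible
for $|x|\ge K^C$.
\item[(c)] If $c\ne0$, then $\int v$ is negligible.
\item[(d)] If $c>-1$, then $(1+x^2)\F(gv)(x)$ is negligible, uniformly for
$x\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=be^{icy^2/2}$. In (a) put $\lambda=1+tc$, so that
$K^{-C}\le|\lambda|\le K^C$. Completing the square gives, up to a constant of
modulus one,
\[
 U^tv(x)=|\lambda|^{-1/2}e^{icx^2/(2\lambda)}\,(U^{t/\lambda}b)(x/\lambda).
\]
Use a smooth partition of unity to write $b=\sum_{l\in\mathbb Z}b_l$, with
$b_l$ supported in $[l-1,l+1]$. The Fourier transform of $b_l(l+\cdot)$ and each
of its derivatives are $O(K^CW^{-p/2}(1+K^{-C}|\xi|)^{-N})$ for all $N$. Each
derivative of the multiplier costs at most a factor $K^C(1+|\xi|)$. Integration
by parts in $\xi$ therefore gives
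\[
 (U^{t/\lambda}b_l)^{(j)}(y)
 =O\bigl(K^{C(j+1)}W^{-p/2}(1+K^{-C}|y-l|)^{-N}\bigr).
\]
Summing over $l$ gives the required derivative bounds. It also shows that the
part of $U^{t/\lambda}b$ outside a fixed multiplicative enlargement of the
original supporting interval is $\equiv0$. A smooth cutoff proves (a).

In (b) we have $\gamma Uv=\F b$, which is
$O(K^CW^{1-p/2}(1+K^{-C}|x|)^{-N})$ for all $N$. In (c) and (d), the
derivative of the phase has modulus at least $K^{-C}W$ and $K^{-C}W+|x|$,
respectively, on the support of $b$. Repeated integration by parts proves both
assertions.
\end{proof}

\begin{lemma}\label{lem:fill}
There is a smooth function $s$, supported in $[-X,Y]$, such that
$|u+s|\le1-K^{-8}$ on that interval,
\[
 K^4-O(K^{-1/2})\le\|s\|^2\le2K^4,
\]
and $\F^{-1}s\equiv w$ for a positive packet $w$ of order $1$ and slope $0$.
\end{lemma}

\begin{proof}
Choose a smooth $\beta$ supported in $[-X,Y]$, with $0\le\beta\le1-K^{-5}$ and
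$\beta^{(j)}=O(K^j)$, which equals $1-K^{-5}$ on $[-X+1/K,Y-1/K]$. Put
\[
 \zeta(x)=\exp\Bigl(-iW\Bigl(x+\frac{x^2}{10K^4}\Bigr)\Bigr),\qquad
 s=\beta(1-|u|^2)\sum_{1\le j\le K^3}(-\overline u)^{j-1}\zeta^j.
\]
Since $|u|\le1-K^{-2}$, extending the sum to infinity changes $s$ by a
negligible amount. Thus, up to a negligible error,
\[
 u+s=(1-\beta)u+\beta\,\frac{u+\zeta}{1+\overline u\zeta}.
\]
The fraction has modulus one, so the right side has modulus at most $1-K^{-7}$.

The coefficient of $\zeta^j$ in $s$ has $l$-th derivative $O(K^{C(l+1)})$, while
$i\zeta'/\zeta\in[0.7W,1.1W]$ on $[-X,Y]$. Integration by parts shows that the
cross terms in $\|s\|^2$ are negligible. Hence, up to a negligible error,
$\|s\|^2=\int\beta^2(1-|u|^2)$. This is at most $X+Y$, and by
Proposition~\ref{prop:base}(v) it is at least $X-O(1/K)$.

The second derivative of the phase of $\zeta^j$ has modulus $jW/(5K^4)$. Van der
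Corput's second derivative estimate, applied to $x^ls(x)$, gives
$(\F^{-1}s)^{(l)}=O(K^{C(l+1)}W^{-1/2})$. For $\omega\notin[W/2,2K^3W]$, the
phases in $\F^{-1}s(\omega)$ have derivatives of modulus $\gg W+|\omega|$.
Integration by parts and a smooth cutoff finish the proof.
\end{proof}

\subsection{The chain of echoes}\label{sec:echo}

\begin{proposition}\label{prop:echo}
There are sums $\delta_1,\delta_2$ of positive packets, of orders $1$ and $2$
respectively, with the following properties.
\begin{enumerate}
\item[(i)] With $\delta=\delta_1+\delta_2$, the quantity
$(1+x^2)\F(g\overline\delta)(x)$ is negligible, uniformly for $x\le-X$.
\item[(ii)] One has
$U(\delta_1+\delta_2+\delta_1^2)\equiv s/\gamma+ih+h_2+r_-$. Here $h$ and $h_2$
are sums of positive packets of orders $1$ and $2$, $r_-$ is a sum of negative
packets, $h$ is real, and $\Re h_2=-h^2/2$.
\item[(iii)] $2\Re\int(\delta_1+\delta_2+\tfrac12\delta_1^2)\ge K^4-O(K^{-1/2})$.
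\end{enumerate}
\end{proposition}

\begin{proof}
\step{Step 1: The first order.}
Put $v_0=s/\gamma$. By \eqref{eq:U}, $U^{-1}v_0=\overline g\,\F^{-1}s$, which
is $\equiv v_1$ for a positive packet $v_1$ of order $1$ and slope $-1$. Let
$M=\lceil K^5\rceil$. Lemma~\ref{lem:packets}(a), applied to $v_1$ with
$t=1-j$, gives positive packets
\[
 v_j\equiv U^{-j}v_0,\qquad 1\le j\le2M,
\]
of order $1$ and slope $-1/j$. They satisfy $Uv_j\equiv v_{j-1}$ and, for
$j<2M$, $U\overline{v_j}\equiv\overline{v_{j+1}}$. With $\alpha_j=1-j/M$, define
\[
 \delta_1=\sum_{j=0}^{M-1}
 \bigl(\alpha_jv_{2j+1}-\alpha_{j+1}\overline{v_{2j+1}}\bigr),
 \qquad h=2\sum_{j=1}^{M-1}\alpha_j\Im v_{2j}.
\]
Then
\[
 U\delta_1\equiv v_0+ih,\qquad
 \Re\delta_1=\frac1{2M}\sum_{j=0}^{M-1}\bigl(v_{2j+1}+\overline{v_{2j+1}}\bigr).
\]
The supports of $v_0$ and $h$ are disjoint. The $2M$ packets in the last sum have
distinct slopes, so their mutual inner products are negligible by
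Lemma~\ref{lem:packets}(c). Consequently, up to negligible errors,
\begin{equation}\label{eq:norms}
 \|\delta_1\|^2=\|s\|^2+\|h\|^2,\qquad \|\Re\delta_1\|^2=\frac{\|s\|^2}{2M}.
\end{equation}

\step{Step 2: The second order.}
The slopes in $\delta_1^2$ have the form $\pm1/j\pm1/l$ with $j,l$ odd. None
equals $-1$, since $\pm l\pm j$ is even and $jl$ is odd.
Lemma~\ref{lem:packets}(a) therefore gives
\[
 U(\delta_1^2)\equiv r_++r_-,
\]
where $r_+$ and $r_-$ are sums of positive and negative packets of order $2$.
Those in $r_-$ arise from slopes less than $-1$, and so have nonzero slopes.

In the sum of packets $r_++h^2/2$, replace each packet of positive slope by its
conjugate, and call the result $r$. All slopes in $r$ are nonpositive, and
$\Re r=\Re r_++h^2/2$. By Lemma~\ref{lem:packets}(a) with $t=-1$, we can choose
$\delta_2\equiv-U^{-1}r$ to be a sum of positive packets of order $2$ with
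slopes in $(-1,0]$. This proves (ii), with $h_2=r_+-r$.

Every packet in $\overline\delta$ has slope greater than $-1$, except for a
multiple of $v_1$. For that term, $\F(gv_1)\equiv s$, which vanishes on
$(-\infty,-X]$. Lemma~\ref{lem:packets}(d) now proves (i).

\step{Step 3: The gain.}
We omit negligible errors. By Lemma~\ref{lem:packets}(c),
$\int\delta_1=\int r_-=0$. Since $U$ preserves integrals,
$\Re\int(\delta_2+\delta_1^2)=\Re\int h_2=-\|h\|^2/2$. Using
$\Re(\delta_1^2)=2(\Re\delta_1)^2-|\delta_1|^2$ and \eqref{eq:norms}, we obtain
\[
 2\Re\int\bigl(\delta_1+\delta_2+\tfrac12\delta_1^2\bigr)
 =-\|h\|^2+\|\delta_1\|^2-2\|\Re\delta_1\|^2
 =\Bigl(1-\frac1M\Bigr)\|s\|^2.
\]
Lemma~\ref{lem:fill} gives (iii).
\end{proof}

\subsection{Completion of the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
On the support of $\delta$ we have $\delta=O(K^CW^{-1/2})$, and $\theta-1$ and
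its derivatives are $O(W^{-1})$. Define
\[
 f=\frac{f_0}{1-\theta\delta},\qquad\text{so that}\qquad
 \frac1{\overline f}=\frac1{\overline{f_0}}-g\overline\delta,
\]
and let $F$ be given by \eqref{eq:scaling}. It is smooth and nonvanishing, has
winding number $n$, and is bounded by $2\Lambda^2$. By
Propositions~\ref{prop:base}(i) and~\ref{prop:echo}(i), the number
$\varepsilon$ in Corollary~\ref{cor:reciprocal} is negligible.

\step{Step 1: The coefficients.}
Expand $f-f_0=g\sum_{l\ge1}\theta^{l+1}\delta^l$. The terms with $l>100$
contribute $O(\Lambda^{-3})$ to $\F f$. Multiplication by $\theta-1$ raises the
order of a packet by two, so the remaining terms sum to
$g(\delta_1+\delta_2+\delta_1^2+\delta_3)$, with $\delta_3$ a sum of positive
packets of order $3$. As $r_-$ vanishes on $[-X,\infty)$, we have there
\[
 \F f=\F f_0+s+\gamma\,(ih+h_2+U\delta_3)+O(\Lambda^{-3}).
\]
By Lemma~\ref{lem:packets}(a),(b), $U\delta_3(x)$ is $O(K^CW^{-1/2})$
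everywhere, is $O(K^CW^{-3/2})$ for $x\ge W^{1/10}$, and is negligible for
$x\ge W^{11/10}$. We consider three ranges.

If $-X\le x\le W^{1/10}$, then $h=h_2=0$ and $\F f=\F f_0+s+O(K^CW^{-1/2})$. This
has modulus less than $1$, by Lemma~\ref{lem:fill} for $x\le Y$ and by
Proposition~\ref{prop:base}(iv) for $x>Y$.

If $W^{1/10}\le x\le W^{11/10}$, then
\[
 \F f/\gamma=1-x^{-5/4}+ih+h_2+O(x^{-3/2}+K^CW^{-3/2}),
\]
and
\[
 |1+ih+h_2|^2=(1-h^2/2)^2+(h+\Im h_2)^2=1+O(K^CW^{-3/2}).
\]
Since $x^{-5/4}\ge W^{-11/8}$, we get $|\F f|^2=1-(2+o(1))x^{-5/4}<1$.

If $x\ge W^{11/10}$, then $\F f=\F f_0+O(\Lambda^{-3})$. Altogether,
$\sup_{k\ge0}|\widehat F(k)|\le1+O(\Lambda^{-3})$.

\step{Step 2: The geometric mean.}
On the support of $\delta$, which has length at most $K^CW$,
\[
 \log|f/f_0|=\Re\bigl(\delta_1+\delta_2+\tfrac12\delta_1^2\bigr)+O(K^CW^{-3/2}).
\]
Propositions~\ref{prop:base}(ii) and~\ref{prop:echo}(iii) give
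$2\int\log|f|\ge\Lambda+K^4-O(K^{-1/4})$. By \eqref{eq:dictionary} and
$\Lambda\asymp\sqrt n$, it follows that $\M(F)\ge\sqrt{en}-O(K^{-1/4})$.
Corollary~\ref{cor:reciprocal} yields
\[
 \Sn_{n+1}\ge\sqrt{en}-O(K^{-1/4}).
\]
Since $\sqrt{e(n+1)}-\sqrt{en}=O(n^{-1/2})$, the theorem holds with $c=1/(80A)$.
\end{proof}

\section{Construction of the real lower bound}\label{sec:real}

In this section $\|\cdot\|_2$ is the norm of $L^2(\T)$ or $\ell^2$, and a
function on $\T$ is said to have real coefficients if its Fourier coefficients
are real.

\subsection{Separation of the blocks of a flat polynomial}

\begin{theorem}[OpenAI {\cite[Theorem~1.1]{OAI1}}]\label{thm:flat}
There are polynomials $Q_N(z)=N^{-1/2}\sum_{k=0}^{N-1}\pm z^k$, $N\ge1$, such
that $\|Q_N\|_\infty\to1$.
\end{theorem}

Since $\|Q_N\|_2=1$, these polynomials satisfy $\||Q_N|-1\|_2\to0$. We show that
their consecutive blocks live on almost disjoint parts of the circle. This is
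close in spirit to T.~Erd\'elyi's analysis~\cite{Erd} of the phase of ultraflat
polynomials.

\begin{lemma}\label{lem:blocks}
Fix $J$, and write $Q_{JL}=\sum_{i=1}^Jz^{(i-1)L}R_i$ with $\deg R_i<L$. There
are partitions $E_1,\ldots,E_J$ of $\T$ into conjugation-invariant sets such
that $\||R_i|-1_{E_i}\|_2\to0$ as $L\to\infty$. In particular, the measure of
$E_i$ tends to $1/J$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\R)$, write $\psi(y)=\int\kappa(x)e^{ixy}\,dx$ and put
\[
 Q_{N,\psi}(z)=\sum_k\psi(k/N)\widehat{Q_N}(k)z^k,\qquad
 \phi_{N,t}(x)=Q_N(e^{i(t+x/N)}).
\]
Then $Q_{N,\psi}(e^{it})=\int\kappa\,\phi_{N,t}$. The functions $\phi_{N,t}$ are
entire and bounded by $2e^{|\Im x|}$ for large $N$. Also
\[
 D_N(t)=\int_\R e^{-|x|}\bigl||\phi_{N,t}(x)|-1\bigr|\,dx
\]
tends to zero in mean over $t$.

Suppose $D_N(t_N)\to0$ along a subsequence. Any locally uniform limit $\phi$ of
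$\phi_{N,t_N}$ is unimodular on $\R$. It therefore satisfies
$\phi(x)\overline{\phi(\overline x)}=1$ on $\C$ and has no zeros. Being of
exponential type, it equals $\lambda e^{i\tau x}$ with $\tau$ real, and the
corresponding limit of $Q_{N,\psi}(e^{it_N})$ is $\lambda\psi(\tau)$. It follows
that, whenever $\psi_1\psi_2=0$, the uniformly bounded functions
$Q_{N,\psi_1}Q_{N,\psi_2}$ tend to zero in measure, and hence in $L^1$.

Approximate the indicators of the intervals $((i-1)/J,i/J)$ by smooth functions
supported inside them. All coefficients of $Q_N$ have the same modulus, so
Parseval's identity gives $\int_\T|R_iR_j|\to0$ for $i\ne j$. Let $E_i$ be the
set where $|R_i|$ is largest, with ties assigned to the smallest index. Outside
$E_i$ we have $|R_i|^2\le\sum_{j\ne i}|R_iR_j|$. On $E_i$ we have
$\bigl||R_i|-|Q_{JL}|\bigr|\le\sum_{j\ne i}|R_j|$. These two inequalities prove
the lemma, since $\|R_i\|_2^2=1/J$.
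\end{proof}

\subsection{Two approximation lemmas}

\begin{lemma}\label{lem:blaschke}
Fix $D\ge1$ and let $\eta>0$ be small. Let $G$ be a real polynomial of degree at
most $Dn$ with
\[
 \||G|-1\|_2\le\eta,\qquad \sum_kk|\widehat G(k)|^2\le(1+\eta)n.
\]
Then there is a Blaschke product $B$ with real coefficients such that
$\deg B\le(1+O(\eta^{1/4}))n$ and $\|G-B\|_2=O(\eta^{1/4})$. The constants depend
only on $D$.
\end{lemma}

\begin{proof}
Put $t=\sqrt\eta$, $r=e^{-t/n}$ and $G_r=G(r\,\cdot)$. Parseval's identity gives
$\|G_r\|_2^2\ge1-2t-O(\eta)$ and $\||G_r|-1\|_2=O(t)$. For all $w\in\C$,
\[
 \frac1\eta\int_0^\eta\log|w-a|\,da
 \ge\frac{|w|^2-1}2-C(|w|-1)^2\log\frac1\eta-C\eta.
\]
Indeed, the left side is at least $\log|w|-4\eta$ if $|w|\ge1/2$, and is always
at least $\log\eta-C$. Integrating with $w=G_r(z)$, we find
$a\in[0,\eta]$, $a\ne G(0)$, with
\[
 \int_\T\log|G_r-a|\ge-t-O(\eta\log(1/\eta)).
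\]
Let $B$ be the Blaschke product with real coefficients formed from the zeros of
$G-a$ in $|z|<r$, and let $V=(G-a)/B$. Choose the sign of $B$ so that $V(0)>0$.
By Jensen's formula,
\[
 \int_\T\log|G_r-a|+\frac tn\deg B=\log V(0)\le\log\|V\|_2\le2\eta.
\]
This gives $\deg B\le(1+O(t\log(1/\eta)))n$ and $V(0)\ge1-O(t)$. Finally,
$\|G-a-B\|_2^2=\|V\|_2^2-2V(0)+1=O(t)$.
\end{proof}

The next lemma converts an error in $\ell^2$ into a uniform error at the cost of
a few exponentials. It is a weighted form of the sparse approximation theorem of
R.~DeVore and V.~Temlyakov~\cite{DT}. We use the partial colouring theorem of
S.~Lovett and R.~Meka \cite[Theorem~4 of the arXiv version]{LM}, with its
approximation parameter sent to zero. It states that if finitely many vectors
$w_k\in\R^d$ and numbers $\lambda_k\ge0$ satisfy
$\sum_ke^{-\lambda_k^2/16}\le d/16$, then some $x\in[-1,1]^d$ has at least $d/2$
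coordinates equal to $\pm1$ and satisfies
$|\langle x,w_k\rangle|\le\lambda_k\|w_k\|_2$ for all $k$.

\begin{lemma}\label{lem:sparse}
Let $y=(y_k)_{k\ge0}\in\ell^2$ be real and let $m\ge50$. There is a sequence
$b_k=\sum_{j=1}^mc_j\cos(kt_j+\phi_j)$, with real parameters, such that
\[
 |y_k-b_k|\le C\|y\|_2\sqrt{\frac{\log(e+k/m)}m},\qquad k\ge0.
\]
\end{lemma}

\begin{proof}
Normalize $\|y\|_2=1$ and take an integer $N\ge me^m$. The discrete Fourier
transform represents $y_k$, for $0\le k\le N$, as a finite sum
$\sum c_j\cos(kt_j+\phi_j)$ with $c_j\ge0$ and $\sum c_j\le1$.

Suppose that such a sum has $\nu>m$ nonzero terms. Its $d=\lceil\nu/2\rceil$
smallest coefficients are at most $2/\nu$. On these coordinates, apply partial
colouring to the vectors
\[
 w_k=(c_j\cos(kt_j+\phi_j))_j,\qquad
 \lambda_k=4\sqrt{\log\bigl(100(1+k/\nu)^2\bigr)},\qquad0\le k\le N,
\]
and to the vector $(c_j)_j$ with threshold $0$. The hypothesis holds because
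$1+(\nu+1)/100\le\nu/32$. Changing the sign of $x$ if necessary, we may assume
that at least $\nu/8$ of its coordinates equal $-1$.

Replace $c_j$ by $c_j(1+x_j)$ on the chosen coordinates. This preserves
nonnegativity and $\sum c_j$, leaves at most $7\nu/8$ terms, and changes the
$k$-th value by at most $C\nu^{-1/2}\sqrt{\log(e+k/m)}$. Repeat until at most $m$
terms remain. Summing a geometric series proves the estimate for $k\le N$. For
$k>N$ it follows from $|y_k-b_k|\le2$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Fix $J$. We let first $n$ and then $L$ tend to infinity, and write $o(1)$ for
quantities that tend to zero in this iterated limit.

\step{Step 1: Stretching the blocks.}
Take $R_i,E_i$ from Lemma~\ref{lem:blocks}. Put
\[
 N_i=\Bigl\lfloor\frac n{L(J-i+1)}\Bigr\rfloor,\qquad
 t_1=0,\qquad t_{i+1}=t_i+LN_i,
\]
\[
 F_i(z)=\sqrt{JLN_i}\;z^{t_i}R_i(z)Q_{N_i}(z^L),\qquad F=\sum_{i=1}^JF_i.
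\]
The coefficients of $F_i$ are $\pm1$ on $[t_i,t_{i+1})$ and zero elsewhere.
Thus $|\widehat F(k)|\le1$ and $\deg F<Jn$. Let $q$ be the outer function with
$q(0)>0$ and
\[
 |q|^2=\frac{Jn}{J-i+1}\quad\text{on }E_i.
\]
It has real coefficients, and $\sqrt n\le|q|\le\sqrt{Jn}$. By
Lemma~\ref{lem:blocks} and Theorem~\ref{thm:flat},
\begin{equation}\label{eq:real}
 \frac{q(0)^2}n=\frac J{(J!)^{1/J}}+o(1),\qquad
 \bigl\||F_i/\overline q|-1_{E_i}\bigr\|_2=o(1).
\end{equation}

\step{Step 2: The Blaschke product.}
Let $G$ be the analytic part of $F/\overline q$, a real polynomial of degree less
than $Jn$. For fixed $L$, the function $\sqrt n/q$ does not depend on $n$, while
$F/\sqrt n$ is uniformly bounded and has coefficients $O(n^{-1/2})$.
Approximating $\sqrt n/q$ in $L^2$ by polynomials shows that
$\|G-F/\overline q\|_2\to0$ as $n\to\infty$. Hence $\||G|-1\|_2=o(1)$ by
\eqref{eq:real}.

If $j\ge t_i$, the functions $F_l/\overline q$ with $l<i$ have no coefficients of
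index at least $j$. Therefore
\begin{align*}
 \sum_kk|\widehat G(k)|^2=\sum_{j\ge1}\sum_{k\ge j}|\widehat G(k)|^2
 &\le\sum_{i=1}^JLN_i\Bigl\|\sum_{l\ge i}F_l/\overline q\Bigr\|_2^2\\
 &\le\sum_{i=1}^J\frac n{J-i+1}\Bigl(\frac{J-i+1}J+o(1)\Bigr)=(1+o(1))n.
\end{align*}
Fix a small $\eta>0$. By Lemma~\ref{lem:blaschke}, for a suitable $L$ and all
large $n$ there is a Blaschke product $B$ with real coefficients such that
\[
 \deg B\le(1+\eta)n,\qquad \|B\overline q-F\|_2\le\eta\sqrt n.
\]
We may also assume $q(0)\ge(1-\eta)(nJ/(J!)^{1/J})^{1/2}$.

\step{Step 3: Additional eigenvalues.}
Apply Lemma~\ref{lem:sparse} to $y_k=\widehat{B\overline q}(k)-\widehat F(k)$
with $m=\lceil\eta n\rceil$. The resulting sequence $b$ satisfies $\Pi(S)b=0$ for
a real monic polynomial $\Pi$ of degree $2m$ with zeros on $\T$. With
$\rho=e^{-\eta/n}$,
\[
 \sup_{k\ge0}\rho^k\bigl|\widehat{B\overline q}(k)-b_k\bigr|
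 \le1+C\sqrt\eta\,\sup_{x\ge0}e^{-x}\sqrt{\log(e+x/\eta^2)}
 \le1+C\sqrt{\eta\log(1/\eta)}.
\]
Proposition~\ref{prop:duality} and monotonicity now give, for all large $n$,
\[
 \Sn^\R_{\lfloor(1+4\eta)n\rfloor}
 \ge\frac{(1-\eta)e^{-2\eta}}{1+C\sqrt{\eta\log(1/\eta)}}
 \Bigl(\frac{nJ}{(J!)^{1/J}}\Bigr)^{1/2}.
\]
Using monotonicity again and letting $\eta\to0$, we obtain
$\liminf(\Sn_n^\R)^2/n\ge J/(J!)^{1/J}$. The right side tends to $e$ as
$J\to\infty$. The upper bound was proved in Section~\ref{sec:duality}.
\end{proof}

\appendix
\section{Appendix: Proof of Proposition~\ref{prop:base}}\label{sec:appendix}

\subsection{The amplitude and the phase}

Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. For $0<\omega<\Lambda$, put
\[
 d=\frac{\omega(\Lambda-\omega)}\Lambda,\qquad
 p_0=\frac\Lambda{\Lambda-\omega},\qquad
 p=p_0+\frac{K^2}{\omega^2}\chi\Bigl(\frac\omega K\Bigr),\qquad
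 \mu=(pd^2)^{-5/8},
\]
\[
 \tau_1=\Lambda\log p_0-\int_\omega^\infty\frac{K^2}{y^2}\chi\Bigl(\frac yK\Bigr)dy.
\]
The term $\Lambda\log p_0$ is the logarithmic law of~\cite{HSZ} in our
coordinates. Since $\tau_1'=p$, the function $\tau_1$ is an increasing bijection
of $(0,\Lambda)$ onto $\R$. Each function $w\in\{p_0,p,\mu\}$ satisfies
$w^{(j)}=O(wd^{-j})$, and
\begin{equation}\label{eq:parameter}
 pd^2\asymp K^2+\omega^2\quad(\omega\le\Lambda/2),\qquad
 pd^2\asymp\Lambda d\quad(\omega\ge\Lambda/2).
\end{equation}
Where $d\ge1/K$, we have $pd^2\gg K^2$, $\tau_1\ge-K^3$ and $pd=O(K^4+\tau_1)$.

To join the endpoints, define $a$ and $\tau$ by
\begin{align*}
 \log a&=(1-\chi(Kd/4))\log\bigl(\sqrt{p_0}\,(1-\mu)\bigr)-3\chi(Kd/4)\log\Lambda,\\
 \log(K^4+\tau)&=(1-\chi(Kd))\log(K^4+\tau_1)+\chi(Kd)\log K^4,
\end{align*}
where a term is read as zero if its cutoff factor vanishes. Thus $a=\Lambda^{-3}$
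for $d\le4/K$, and $a=\sqrt{p_0}(1-\mu)$ for $d\ge8/K$. Likewise $\tau=0$ for
$d\le1/K$, and $\tau=\tau_1$ for $d\ge2/K$. For $j\ge1$, the $j$-th derivatives
of $\log a$ and $\log(K^4+\tau)$ are $O(d^{-j}\log n)$, and they vanish for
$d<1/K$.

Let $\Psi'=\tau$, normalized so that $\Psi(\omega)=\int_0^\omega\Lambda\log p_0$
for $2K\le\omega\le\Lambda/2$. Define
\[
 f_0=ae^{i\Psi},\qquad X\Lambda+\int_0^\Lambda\tau=2\pi n,\qquad Y=\tau_1(2K).
\]
Then $Y\in[2K,3K]$. Since $\int_0^\Lambda\log p_0=\Lambda$, we have
$\int\tau=\Lambda^2+O(\Lambda K^{-1}\log n)$, whence $X=K^4+O(K^{-1}\log n)$.

The function $f_0$ is constant near each endpoint. By the choice of $X$, the
function $F_0$ is smooth on $\T$ with winding number $n$, and $|F_0|\le\Lambda^2$
for large $n$. Up to normalization, a negative coefficient of $1/\overline{F_0}$
is an integral over the circle with amplitude $1/a\le\Lambda^3$ and phase
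derivative $X+\tau+y$, where $y=2\pi|k|/\Lambda$. Each integration by parts gains
a factor $O(K\log n/(K^4+y))$. This proves (i).

By \eqref{eq:parameter}, $\int_{d\ge1/K}\mu=O(K^{-1/4})$. The region $d\le8/K$
contributes $O(K^{-1}\log n)$ to the integrals of $\log a$ and $\log p_0$. This
proves (ii). On $[W^{1/2},W^2]$ we have
$\theta=\sqrt{p_0}(1-\mu)e^{i(\Psi-\omega^2/2)}$. There $\mu=O(\omega^{-5/4})$
and $\Psi-\omega^2/2=O(\omega^3/\Lambda)=O(\omega^{-2})$, and the same bounds hold
for their derivatives. This proves (iii).

\subsection{The oscillatory integral}

Put $\tilde a=a(1-\chi(Kd/2))$. Replacing $a$ by $\tilde a$ changes $\F f_0$ by
$O(\Lambda^{-3})$. On the support of $\tilde a$ we have $\tau=\tau_1$ and
\[
 0\le\tilde a\le\sqrt{p_0}(1-\mu),\qquad
 \tilde a^{(j)}=O\bigl(\sqrt{p_0}\,(d^{-1}\log n)^j\bigr).
\]
For $x\in\R$ let $\omega_x=\tau_1^{-1}(x)$, and split the integral using the
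cutoff $\chi(10|\omega-\omega_x|/d(\omega_x))$.

On the support of the complementary cutoff, $|\omega-\omega_x|\ge d(\omega)/11$,
because $d$ is $1$-Lipschitz. Hence $|\tau_1(\omega)-x|\gg pd$ there. Each
integration by parts gains $O(\log n/(pd^2))=O(K^{-2}\log n)$, so this part is
negligible.

The part near $\omega_x$ vanishes if $d(\omega_x)<1/K$. Otherwise substitute
$\omega=\omega_x+d(\omega_x)y$. Up to an additive constant, the phase becomes
$(pd^2)(\omega_x)\phi(y)$, where $\phi(0)=\phi'(0)=0$, $\phi''\asymp1$, and all
derivatives of $\phi$ are uniformly bounded. Stationary phase with its first
remainder \cite[Theorem~7.7.5]{Hor} gives
\begin{equation}\label{eq:stationary}
 \F f_0(x)=\frac{e^{i\pi/4+i(\Psi-x\omega)}}{\sqrt p}
 \Bigl(\tilde a+O\Bigl(\frac{\sqrt{p_0}\log^Cn}{pd^2}\Bigr)\Bigr)
 \bigg|_{\omega=\omega_x}+O(\Lambda^{-3}).
\end{equation}
Since $\log^Cn/(pd^2)=o(\mu)$, we conclude that for all real $x$,
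\begin{equation}\label{eq:bound}
 |\F f_0(x)|\le
 \Bigl(1_{\{d\ge1/K\}}\Bigl(1-\frac\mu2\Bigr)\sqrt{\frac{p_0}p}\,\Bigr)(\omega_x)
 +O(\Lambda^{-3}).
\end{equation}
For $x\le W^{1/10}$ we have $\mu(\omega_x)\gg W^{-1/8}$, so \eqref{eq:bound} gives
the first two assertions of (iv). For $W^{1/10}\le x\le W^{11/10}$ we have
$p(\omega_x)=p_0(\omega_x)$ and
\[
 \mu(\omega_x)=x^{-5/4}(1+O(x/\Lambda)),\qquad
 \Psi(\omega_x)-x\omega_x=-x^2/2+O(x^3/\Lambda).
\]
Substitution in \eqref{eq:stationary} completes the proof of (iv).

Finally, let $u=\F(\chi(\omega/(4K))f_0)$. The function being transformed is
bounded and supported in $[0,8K]$, so $u^{(j)}=O(K^{j+1})$. If $x\le Y$, then
$\omega_x\le2K$, and the integration by parts above gives
$u(x)=\F f_0(x)+O(\Lambda^{-3})$. In this range $\mu(\omega_x)\gg K^{-5/4}$, so
\eqref{eq:bound} gives $|u|\le1-K^{-2}$. Changing variables by $dx=p\,d\omega$ in
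\eqref{eq:bound}, we obtain
\[
 \int_{-X}^Y|u|^2\,dx\le\int_0^{2K}p_0\,d\omega+O(\Lambda^{-2})=Y+O(\Lambda^{-2}).
\]
This proves (v). \qed

\end{document}
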